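# Discrete breathers enhance and carry the energy transfer to ac driven nonlinear chains near the band edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of harmonically coupled particles in anharmonic on-site potentials is considered. One particle is driven with amplitude $A$, at a distance $\delta\ge0$ inside the edge $\omega_e$ of the phonon band from which discrete breathers (DBs) bifurcate. Simulations have indicated that DBs raise the power of such a source. We prove this in the small-amplitude limit, for every fixed value of $\delta/A^2$. At long times the power lies between $\omega_eA^2(2\omega_e\delta+|\alpha|A^2/6)^{1/2}$ and $\omega_eA^2(2\omega_e\delta+27|\alpha|A^2)^{1/2}$, where $\alpha$ is the quartic coefficient. It therefore always exceeds the harmonic value, and it is of exact order $A^3$ at the edge, where the harmonic value is zero. We also prove that asymptotically all of the absorbed energy is stored in envelope solitons, i.e., small-amplitude DBs, whose number grows linearly in time. Nothing is assumed about the form of the emitted wave.

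## I. Introduction

How much energy a lattice takes from a periodic source depends on the excitations that can carry this energy away. In a harmonic chain these are phonons, and the power is proportional to their group velocity [1]. A nonlinear chain also supports DBs, which allow transmission at frequencies outside the phonon band [2]. Inside the band, the flux has been estimated from a single nonlinear phonon [3] and computed numerically [3,4].

Saadatmand *et al.* [1] simulated a Klein–Gordon chain driven just inside the band. Near the edge adjacent to the DB frequencies, they found that the power divided by $A^2$ grows with $A$ and that the source emits a train of moving DBs. Their analytical results are limited to the harmonic chain.

Near the edge, the envelope of the wave obeys the focusing nonlinear Schrödinger (NLS) equation on a half-line. It contains one parameter, a scaled detuning $\nu$, which is positive inside the band. Boutet de Monvel and coworkers [5,6] obtained its long-time asymptotics under the assumption that the unknown boundary derivative tends to a single harmonic. They showed that this is possible only for $\nu\ge6$, with an outgoing plane wave, and for $\nu\le-1$, with a standing wave. The intermediate range has been studied numerically [7]. The available estimates of the boundary derivative require small decaying data [8], and a recent review lists the periodic problem as open [9]. The DB trains of Ref. [1] occur at $\nu\approx0.9$ and $\nu\approx2$, inside this range.

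In this work we bound the long-time power from both sides for all $\nu>-1$, without determining the boundary derivative. We use the Lax pair [10] evaluated at the boundary, as in Refs. [5,11]. Subharmonicity of growth rates is a familiar tool of spectral theory [12], and Koch and Tataru [13] derived a priori NLS bounds from the transmission coefficient. The new step is a Carleman-type inequality in a quadrant of the spectral plane, in which the unknown boundary derivative enters only through an explicit function.

Section II describes the chain and its envelope equation. Section III contains the bounds on the power. Section IV shows that the energy is carried by DBs, and Sec. V concludes.

## II. Models

We take the infinite chain of Ref. [1],

$$\ddot u_n=u_{n+1}-2u_n+u_{n-1}-u_n-4\alpha u_n^3-6\beta u_n^5,\qquad n\ne0, \tag{1}$$

with $\alpha\neq0$ and $\beta>0$. Its phonon band is $1\le\omega\le\sqrt5$. For soft anharmonicity ($\alpha<0$) put $\omega_e=1$, $s=1$. For hard anharmonicity ($\alpha>0$) put $\omega_e=\sqrt5$, $s=-1$. The detuning into the band is $\delta=s(\omega-\omega_e)$, and we define

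$$\varepsilon^2=\tfrac32|\alpha|A^2,\qquad \tau=\frac{\varepsilon^2t}{2\omega_e},\qquad \nu=\frac{2\omega_e\delta}{\varepsilon^2},\qquad N=1+\nu .$$

The chain is initially at rest, and the particle $n=0$ moves as $u_0=A\,h(\tau)\cos\omega t$. The switching function $h$ is any smooth real function equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$.

The envelope problem is

$$iq_\tau+q_{xx}+2|q|^2q=0\quad(x>0),\qquad q(x,0)=0,\qquad q(0,\tau)=h(\tau)e^{-i\nu\tau}. \tag{2}$$

It has a unique global solution in $C(H^2)\cap C^1(L^2)$ [14]. The data are compatible to all orders, so differentiation in $\tau$ shows that all derivatives of $q$ are continuous in $\tau$ with values in $L^2$.

Introduce the mass, momentum and Hamiltonian

$$M=\int_0^\infty|q|^2dx,\qquad \Pi=\operatorname{Im}\int_0^\infty\bar qq_x\,dx,\qquad H=\int_0^\infty(|q_x|^2-|q|^4)\,dx,$$

and put $c(\tau)=e^{i\nu\tau}q_x(0,\tau)$, $y=\operatorname{Im}c$. Integration by parts gives, for $\tau\ge1$,

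$$M'=2y,\qquad \Pi'=|c|^2+N,\qquad H'=\nu M'. \tag{3}$$

Angle brackets denote the average over the time interval $[1,\tau]$. Constants $C$ do not depend on $\tau$, except in Sec. III A, where they depend on the length of the time interval.

## III. Energy transfer to the driven chain

Let $E(t)$ be the energy of the chain and $P=E(t)/t$ the mean power. For the harmonic chain, its long-time value is [1]

$$P_0=\tfrac12A^2\omega\sqrt{(\omega^2-1)(5-\omega^2)}=\omega_eA^2\sqrt{2\omega_e\delta}\,[1+O(\delta)].$$

**Theorem 1.** *Fix $\nu\ge0$ and $h$. There is $\tau_*$ such that, for each $\tau\ge\tau_*$ and all sufficiently small $A$, the power at time $t=2\omega_e\tau/\varepsilon^2$ satisfies*

$$\omega_eA^2\sqrt{2\omega_e\delta+\tfrac16|\alpha|A^2}\;<\;P\;<\;\omega_eA^2\sqrt{2\omega_e\delta+27|\alpha|A^2}. \tag{4}$$

*For $-1<\nu<0$, in the same sense, $P/A^3$ lies between two positive constants.*

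This will follow from a statement about Eq. (2).

**Theorem 2.** *Let $\nu>-1$. Then $M(\tau)/\tau$ is bounded, and every limit point $Y$ of $M(\tau)/2\tau$ as $\tau\to\infty$ satisfies*

$$Y\ge\frac{\nu+1}{\sqrt{\nu+5}},\qquad \nu+\tfrac19<Y^2<\nu+18 .$$

The linear value is $Y^2=\nu$. The plane wave of Refs. [5,6] has $Y^2=\nu+2$.

### A. Reduction to the envelope equation

We use the standard residual method [15], with an added boundary layer.

**Lemma 1.** *As $A\to0$ at fixed $\nu$, uniformly for bounded $\tau$ and $n\ge0$,*

$$s^nu_n=A\operatorname{Re}\big[q(\varepsilon n,\tau)e^{-is\omega_et}\big]+O(\varepsilon^{5/2}),\qquad E=\omega_e^2A^2M(\tau)/\varepsilon+O(\varepsilon^2).$$

*Proof.* By symmetry it suffices to consider $n\ge0$. After the substitution $u_n\to s^nu_n$, the linear force in Eq. (1) becomes $s(u_{n+1}-2u_n+u_{n-1})-\omega_e^2u_n$. Let $\gamma$ be the root of $\gamma+1/\gamma=2-8s\omega_e^2$ with $|\gamma|<1$. Set

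$$W_n=\frac A2q(\varepsilon n,\tau)e^{-is\omega_et}+\frac{\alpha A^3}{16\omega_e^2}\big[q(\varepsilon n,\tau)^3-q(0,\tau)^3\gamma^n\big]e^{-3is\omega_et}+\text{c.c.}$$

Then $W$ satisfies the boundary and initial conditions exactly.

Insert $W$ into the equation of motion. At order $\varepsilon^3$, the first harmonic cancels by Eq. (2). The third harmonic cancels by the choice of its coefficient and of $\gamma$. The remaining terms are $\varepsilon^5$ times either an $H^1$ function of $\varepsilon n$ or a multiple of $\gamma^n$. Their $\ell^2$ norm is thus $O(\varepsilon^{9/2})$.

With the site $n=0$ fixed, the linear force matrix has its spectrum in $[-5,-1]$. Hence the square root $\mathcal N$ of the harmonic energy of $u-W$ is equivalent to the $\ell^2$ norm of $(u-W,\dot u-\dot W)$. While $\mathcal N\le\varepsilon$, we have $\dot{\mathcal N}\le C\varepsilon^2\mathcal N+C\varepsilon^{9/2}$. Gronwall's inequality gives $\mathcal N=O(\varepsilon^{5/2})$ for $t=O(\varepsilon^{-2})$.

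Up to $O(\varepsilon^2)$, the energy of each half of the chain is then

$$\tfrac12\sum_{n\ge1}(\dot W_n^2+\omega_e^2W_n^2)=\tfrac12\omega_e^2A^2M/\varepsilon+O(\varepsilon^2).\qquad\blacksquare$$

Lemma 1 gives $P=\omega_eA^2\varepsilon\,M(\tau)/2\tau+O(\varepsilon^4)$. The limit points in Theorem 2 form a compact set, and $\varepsilon^2\nu=2\omega_e\delta$. Theorem 2 therefore implies Theorem 1.

### B. Spectral problem at the driven site

Equation (2) is the compatibility condition of [10]

$$\phi_x=\begin{pmatrix}-ik&q\\-\bar q&ik\end{pmatrix}\phi,\qquad 
\phi_\tau=\begin{pmatrix}-2ik^2+i|q|^2&2kq+iq_x\\-2k\bar q+i\bar q_x&2ik^2-i|q|^2\end{pmatrix}\phi ,$$

where $k=\xi+i\eta$. Let $\phi$ be the solution with $\phi(x,0)=(0,e^{ikx})^T$. It is entire in $k$. The second equation shows that $\phi\,e^{-ikx-2ik^2\tau}\to(0,1)^T$ as $x\to\infty$.

With the Pauli matrices $\sigma_j$, define

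$$\chi=e^{i\nu\tau\sigma_3/2}\phi(0,\tau),\qquad f(k,\tau)=\log|\chi|+4\xi\eta\tau,\qquad n_j=\chi^\dagger\sigma_j\chi/|\chi|^2 .$$

The function $f$ is subharmonic in $k$. Since $\partial_x|\phi|^2=2\eta(|\phi_1|^2-|\phi_2|^2)$, the product $e^{2\eta x}|\phi|^2$ is nondecreasing in $x$ for $\eta>0$ and constant for $\eta=0$. Hence

$$f\le0\quad(\eta>0),\qquad f=0\quad(\eta=0). \tag{5}$$

For $\tau\ge1$,

$$\chi_\tau=-i\big(B_3\sigma_3-B_1\sigma_2-\sigma_1\operatorname{Re}c\big)\chi,\qquad B_1=2k-y,\quad B_3=2k^2-\tfrac{N+1}2, \tag{6}$$

and consequently

$$f_\tau=4\xi\eta(1+n_3)-2\eta n_2 . \tag{7}$$

We also need the standard expansion at large $k$ [16]. The ratio $m=\phi_1/\phi_2$ obeys $m_x=-2ikm+q+\bar qm^2$, and $\partial_x\log\phi_2=ik-\bar qm$. Therefore $m=q/(2ik)+q_x/(4k^2)+O(k^{-3})$. For fixed $\tau\ge1$ and $k\to\infty$ with $\eta\ge|k|/2$, this gives

$$\frac{\chi_1}{\chi_2}=\frac1{2ik}+O(k^{-2}),\qquad \log|\chi_2|+4\xi\eta\tau=\operatorname{Re}\Big[\frac M{2ik}+\frac{i\Pi-1/2}{4k^2}\Big]+O(k^{-3}). \tag{8}$$

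### C. Inequalities for the boundary flux

For a free parameter $K>0$, put

$$b=\frac{K^2-N}2,\qquad \lambda=\frac K4+\frac i2,\qquad Z=\frac{y+ib}{\eta^2+\lambda^2},$$

$$R(y)=\frac8\pi\int_0^\infty\eta^2\big[|K-Z|-\operatorname{Re}(K-Z)\big]d\eta .$$

**Lemma 2.** *For every $K>0$,*

$$\langle|c-iK|^2\rangle\le\langle R(y)\rangle+O(1/\tau). \tag{9}$$

*Proof.* Work in the quadrant $\xi>-K/4$, $\eta>0$. Let $p=k+K/2$, $\Delta=|p^2+\frac14|$, and

$$g(k,\tau)=\log\big|(p+\tfrac i2\sigma_1)\chi\big|-\tfrac12\log\Delta+4\xi\eta\tau .$$

Since $p^2+\frac14$ has no zeros in the quadrant, $g$ is subharmonic there. It can also be written as

$$g=\log|e^{\theta\sigma_1/2}\chi|+4\xi\eta\tau,\qquad \cosh\theta=\frac{|p|^2+1/4}\Delta,\quad \sinh\theta=\frac\eta\Delta .$$

The parameter $\theta$ is bounded, so $g-f$ is bounded. By Eq. (5), $g$ is bounded above and vanishes on the real axis.

By Eq. (8), the matrix factor contributes $\operatorname{Re}(1/8k^2)+O(k^{-3})$, which cancels the term containing $-1/2$. Thus

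$$g=\frac M2\operatorname{Im}\frac1k-\frac\Pi4\operatorname{Im}\frac1{k^2}+O(k^{-3}). \tag{10}$$

Let $\zeta=k+K/4$, and denote by $g_0(\eta,\tau)$ the value of $g$ at $\zeta=i\eta$. The map $\zeta\mapsto\zeta^2$ takes the quadrant onto a half-plane, where $g$ is majorized by its Poisson integral. At $\zeta=\rho e^{i\pi/4}$ this reads

$$g\le\frac2\pi\int_0^\infty\frac{\rho^2}{\rho^4+\eta^4}\,\eta g_0\,d\eta .$$

By Eq. (10), the left side is $-M/(2\sqrt2\rho)+(\Pi-KM/2)/(4\rho^2)+O(\rho^{-3})$, while $\eta g_0+M/2=O(\eta^{-2})$ at large $\eta$. The terms of order $1/\rho$ on the two sides coincide. Letting $\rho\to\infty$, we obtain

$$\Pi-\frac K2M\le\frac8\pi\int_0^\infty\Big(\eta g_0+\frac M2\Big)d\eta . \tag{11}$$

Next we bound the growth of $g_0$. Conjugate the matrix in Eq. (6) by $e^{\theta\sigma_1/2}$. The Hermitian part of the result is

$$(\cosh\theta\operatorname{Im}B_3-\sinh\theta\operatorname{Re}B_1)\sigma_3-(\cosh\theta\operatorname{Im}B_1+\sinh\theta\operatorname{Re}B_3)\sigma_2 .$$

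On the line $\xi=-K/4$ we have $\Delta=|\eta^2+\lambda^2|$, and this matrix equals

$$\frac\eta\Delta\big(-\sigma_3\operatorname{Re}J+\sigma_2\operatorname{Im}J\big),\qquad J=K(\eta^2+\lambda^2)-y-ib .$$

Its eigenvalues are $\pm\eta|K-Z|$. Hence

$$\partial_\tau g_0\le\eta|K-Z|-K\eta . \tag{12}$$

Integrate Eq. (12) over $[1,\tau]$, insert the result into Eq. (11), and use Eq. (3). This gives

$$\langle|c|^2\rangle+N-K\langle y\rangle\le\langle R(y)\rangle+\frac8\pi\Big\langle\int_0^\infty(y-\eta^2\operatorname{Re}Z)\,d\eta\Big\rangle+O(1/\tau).$$

The last integral equals $\frac\pi2\operatorname{Re}[(y+ib)\lambda]=\frac\pi8(Ky-2b)$. Since $N+2b=K^2$, Eq. (9) follows. ∎

As a check, the standing breather $q=e^{i\tau}\operatorname{sech}x$ has $N=0$ and $c=0$. For these values both sides of Eq. (9) equal $K^2$.

**Lemma 3.** *(a) For $0\le d<K/4$,*

$$R(y)\le\frac{K}{K/4-d}\Big[\Big(d(K-3d)-\frac yK\Big)^2+\Big(d-\frac bK\Big)^2\Big]+4d^2(1+d^2).$$

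*(b) The function $R(y)-8y^2/(\pi K^2)$ is concave.*

*Proof.* (a) Put $\lambda_1=\lambda-d$, $r_1=\operatorname{Re}\lambda_1$, $D=\lambda^2-\lambda_1^2$ and $D_1=D-(y+ib)/K$. Then

$$1-\frac ZK=\Big(1+\frac{D_1}{\eta^2+\lambda_1^2}\Big)\Big(1-\frac D{\eta^2+\lambda^2}\Big).$$

Bound the modulus of this product by half the sum of the squared moduli of its factors, and use

$$\int_0^\infty\Big(\frac{\eta^2}{\eta^2+\lambda_1^2}-\frac{\eta^2}{\eta^2+\lambda^2}\Big)d\eta=\frac{\pi d}2,\qquad \int_0^\infty\frac{\eta^2\,d\eta}{|\eta^2+\lambda^2|^2}=\frac\pi{4\operatorname{Re}\lambda}.$$

The result is $R\le K\,[\,4d\operatorname{Re}D_1+|D_1|^2/r_1+4|D|^2/K\,]$. Substituting $D=d(K/2-d+i)$ and completing the square in $\operatorname{Re}D_1$ gives (a).

(b) Write $J=J_1+iJ_2$. The part $J_2$ is a constant, and $dJ_1=2K\eta\,d\eta$ at fixed $y$. Also $\Delta\ge|\operatorname{Im}p^2|=K\eta/2$. For $J_2\ne0$ we find

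$$R''=\frac8\pi\int_0^\infty\frac{\eta^2}\Delta\frac{J_2^2}{|J|^3}\,d\eta\le\frac8{\pi K^2}\int_{-\infty}^\infty\frac{J_2^2\,dJ_1}{|J|^3}=\frac{16}{\pi K^2}.$$

The case $J_2=0$ follows by continuity. ∎

For $d=0$, part (a) gives $R\le4(y^2+b^2)/K^2$. With $K=3$, Eq. (9) then yields $\frac59\langle y^2\rangle\le6\langle y\rangle+C$. Thus $\langle y^2\rangle$ and $M/\tau$ are bounded.

Take any sequence of times tending to infinity along which $\langle y\rangle\to Y$ and $\langle y^2\rangle\to S$, and put $V=S-Y^2$. Every limit point in Theorem 2 arises in this way, and $Y\ge0$. Lemmas 2 and 3, with Jensen's inequality for the second line, give for all $K>0$

$$S-2KY+K^2\le\frac{4S+(K^2-N)^2}{K^2}, \tag{13}$$

$$(K-Y)^2+\Big(1-\frac8{\pi K^2}\Big)V\le R(Y). \tag{14}$$

These bound $S$ from above. The next lemma bounds it from below.

**Lemma 4.** *For every $r>0$,*

$$S\ge rY+r(r-Y)(N-rY). \tag{15}$$

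*In particular, if $N>0$, then $Y>0$ and $S\ge N$.*

*Proof.* Integrate Eq. (7), use $f\le0$, divide by $\eta$, and let $k\to r/2$. This gives $2r\le\langle2n_2-2rn_3\rangle+O(1/\tau)$.

For real $k$, Eq. (6) gives $n_1'=-2(B_3n_2+B_1n_3)$, and the average of this derivative is $O(1/\tau)$. Here $B_1=r-y$ and $B_3=(r^2-N-1)/2$. For any real $L$ we therefore have

$$2r\le\langle(2+LB_3)n_2+(LB_1-2r)n_3\rangle+O(1/\tau).$$

Apply the Cauchy–Schwarz inequality, using $n_2^2+n_3^2\le1$, and pass to the limit:

$$0\le4+4L\,[B_3-r(r-Y)]+L^2\,(B_3^2+r^2-2rY+S).$$

The discriminant in $L$ must be nonpositive, which is Eq. (15).

If $Y=0$, then $S\ge Nr^2$ for all $r$, which is impossible for $N>0$. So $Y>0$, and the choice $r=N/Y$ gives $S\ge N$. ∎

### D. Bounds on the power

We now prove the three inequalities of Theorem 2.

*Positivity.* Put $K^2=N+4$ in Eq. (13) and use $S\ge N$. This gives

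$$2K^3Y\ge N^2+K^4-16=2NK^2,$$

that is, $Y\ge N/\sqrt{N+4}$.

*Upper bound.* Suppose $X=Y^2-N\ge17$. Take $K=Y$ in Eq. (13). Since $Y^2\ge X$,

$$V\le\frac{4Y^2+X^2}{Y^2-4}\le\frac{X(X+4)}{X-4}.$$

Equation (15) with $r=(Y^2+N)/(2Y)$ gives $V\ge X(X-4)/8$. Hence $(X-4)^2\le8(X+4)$, which is false for $X\ge17$. Therefore $Y^2<\nu+18$.

*Enhancement.* Suppose $Y^2\le\nu+\frac19=N-\frac89$. Choose

$$K^2=N+\tfrac{28}9,\qquad d=\frac2{3K},\qquad v=K^{-2},\qquad w=Y/K .$$

Then $b=\frac{14}9$, $v\le\frac14$ and $0\le w\le w_1=\sqrt{1-4v}$.

In Eq. (14), use $8/\pi<8/3$, the bound $V\ge N-Y^2$ from Lemma 4, and Lemma 3(a). We obtain $\Phi(w)\le0$, where

$$\Phi(w)=\frac{(1-w)^2}v+\Big(1-\frac{8v}3\Big)\Big(\frac{1-w^2}v-\frac{28}9\Big)-\frac{4\big[(\frac23-\frac{4v}3-w)^2+\frac{64v}{81}\big]}{1-\frac{8v}3}-\frac{16v}9\Big(1+\frac{4v}9\Big).$$

For $v\le\frac14$ and $w\ge0$,

$$\Phi'(w)=-\frac2v+\frac{16w}3+\frac{\frac{16}3(1-2v)-8w}{1-\frac{8v}3}\le-8+\frac{16w}3+8-8w\le0 .$$

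Hence $\Phi(w_1)\le0$ as well. Now substitute $v=(1-w_1^2)/4$ and use $1+4v/9\le10/9$:

$$\Phi(w_1)\ge\frac{4(1-w_1)}{1+w_1}+\frac{88w_1^2-16}{81}-\frac{4\big[27(1-3w_1+w_1^2)^2+48(1-w_1^2)\big]}{81(1+2w_1^2)} .$$

The right side equals

$$\frac{4\big[2+2w_1+w_1^2(89-235w_1+179w_1^2)+17w_1^5\big]}{81(1+w_1)(1+2w_1^2)} .$$

It is positive, because $235^2<4\cdot89\cdot179$. This contradiction completes the proofs of Theorems 2 and 1. ∎

## IV. Discrete breathers

In the present limit, a DB of amplitude $aA$ is an NLS soliton of amplitude $a$. The soliton content of a wave is given by the eigenvalues $z_j$, $\operatorname{Im}z_j>0$, of the spatial Lax equation. The $j$th soliton has amplitude $a_j=2\operatorname{Im}z_j$ and mass $2a_j$. The remaining mass is nonnegative and belongs to radiation, i.e., to phonons [10,16]. By Lemma 1, mass is proportional to the energy of the chain.

### A. Share of the energy carried by breathers

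For the part of the wave in $x>x_0$, extended by zero, the $z_j$ are the zeros in $k$ of $\phi_2(x_0,\tau,k)$. We allow a vanishingly thin layer next to the source to be removed in this way.

**Theorem 3.** *Let $\nu>-1$ and $0<F<1$. There are constants $0<a_-<a_+$ with the following property. For every sufficiently large $\tau$ there is $x_0\in[0,\tau^{-4}]$ such that the solitons of the wave in $x>x_0$ with amplitudes in $[a_-,a_+]$ have total mass at least $FM(\tau)$. Their number lies between two positive multiples of $\tau$.*

*Proof.* *Choice of $x_0$.* We have $H=\nu M+\text{const}$, $M=O(\tau)$ and $\int|q|^4dx\le2M^{3/2}\|q_x\|_{L^2}$. It follows that $\|q_x\|_{L^2}=O(\tau^{3/2})$.

Thus, for $0\le x\le\tau^{-4}$ and $|k|\le\tau^{1/4}$,

$$q(x)=q(0)+O(\tau^{-1/2}),\qquad |\phi(x)-\phi(0)|=O(\tau^{-3})|\phi(0)| .$$

If $|\phi_2(0)|\ge|\phi(0)|/\tau$, then $|\phi_2(x)|\ge|\phi(0)|/(2\tau)$. Otherwise $\partial_x\phi_2=-\bar q(0)\phi_1(0)[1+o(1)]$, so that $|\phi_2(x)|\ge\frac12|\phi(0)||x-x_*|$ for some $x_*$.

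In both cases, the average over $x$ of $\big|\log|\phi_2(x)|-\log|\phi(0)|\big|$ is $O(\log\tau)$. Integrating over $k$, we can choose $x_0$ so that

$$\iint_{|k|\le\tau^{1/4}}\big|\log|\phi_2(x_0)|-\log|\phi(0)|\big|\,d\xi\,d\eta=O(\tau^{1/2}\log\tau). \tag{16}$$

*Limiting distribution of eigenvalues.* Suppose the mass statement fails. Then there are times $\tau_l\to\infty$ at which the solitons with amplitudes in $[1/l,l]$ have mass less than $FM$.

By Eqs. (5) and (7), the subharmonic functions $f/\tau$ are locally uniformly bounded in $\eta>0$. Along a subsequence, $\langle y\rangle\to Y>0$ and $-f/\tau\to U$ in $L^1_{\rm loc}$ [17]. The limit $U$ is superharmonic, and by the same two equations

$$0\le U\le2\eta\big(\sqrt{1+4\xi^2}-2\xi\big).$$

Hence $U$ vanishes on the real axis and tends to zero as $\xi\to+\infty$ at fixed $\eta$. Its Riesz representation [17] therefore has no harmonic part:

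$$U(k)=\int\log\Big|\frac{k-\bar z}{k-z}\Big|\,d\mu(z),$$

where $\mu$ is a positive measure on the open upper half-plane.

By Eq. (16), $\tau^{-1}\log|\phi_2(x_0)|+4\xi\eta\to-U$ in $L^1_{\rm loc}$. Taking Laplacians, we see that the counting measure of the $z_j$, divided by $\tau$, converges vaguely to $\mu$.

*Mass of $\mu$.* Fix $K$. Since $|K-Z|\le K-\operatorname{Re}Z+|Z|^2/(2K)$, Eq. (12) gives

$$\partial_\tau g_0\le-\frac{y\eta}{1+\eta^2}+\frac{C(1+y^2)\eta}{(1+\eta^2)^2}.$$

We integrate in time, recall that $\langle y^2\rangle$ and $g-f$ are bounded, and apply the maximum principle in the quadrant. This yields

$$U\ge-Y\operatorname{Im}(1+\zeta)^{-1}+C\operatorname{Im}(1+\zeta)^{-2}.$$

In particular, $\liminf_{\eta\to\infty}\eta U(i\eta)\ge Y$.

On the other hand, for $z$ with $\operatorname{Im}z=j>0$,

$$\int_0^\rho\eta\log\Big|\frac{i\eta-\bar z}{i\eta-z}\Big|d\eta\le\int_0^\rho\eta\log\Big|\frac{\eta+j}{\eta-j}\Big|d\eta=\rho j+\frac{\rho^2-j^2}2\log\Big|\frac{\rho+j}{\rho-j}\Big|\le2\rho j .$$

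Integrate against $\mu$, divide by $\rho$, and let $\rho\to\infty$. We obtain

$$\int4\operatorname{Im}z\,d\mu\ge2Y=\lim M/\tau .$$

Some compact subset of the upper half-plane thus carries more than $2FY$ of this integral. For large $l$, the solitons with eigenvalues in a fixed small neighborhood of that set have mass greater than $FM$. This is a contradiction.

The statement about their number follows because each counted soliton has mass in $[2a_-,2a_+]$, their total mass is at most $M$, and $M$ is of exact order $\tau$. ∎

### B. Velocity and amplitude of the breathers

Equation (3) gives $\Pi'\ge2\sqrt N\,y=\sqrt NM'$, so $\Pi\ge\sqrt NM-C$. The mean velocity of the emitted wave, $2\Pi/M$, is therefore asymptotically at least $2\sqrt N$. In lattice units this lower bound is

$$\omega_e^{-1}\sqrt{2\omega_e\delta+\tfrac32|\alpha|A^2}. \tag{17}$$

To estimate the amplitude, extend $q$ to $x<0$ by $q(0,\tau)e^x$. This changes $M$, $\Pi$ and $H$ by constants. By the trace formulas [13,16], a soliton of amplitude $a$ and velocity $2\kappa$ contributes $2a[(\kappa-\sqrt N)^2-a^2/3]$ to the combination $H-2\sqrt N\,\Pi+NM$. Radiation contributes a nonnegative amount.

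This combination is at most $(\nu-N)M+C=-M+C$. The largest soliton of the extended wave therefore has $a^2\ge3-O(1/\tau)$. Its amplitude on the lattice is asymptotically at least $\sqrt3A$.

Reference [1] used $A=0.6$, $\delta=0.01$ and $|\alpha|=1/24$. For these values, Eq. (17) gives $0.116$ for the hard chain and $0.206$ for the soft chain, and $\sqrt3A=1.04$. The values reported there are about $0.12$ and $0.23$ for the velocities, and slightly above $1$ for the amplitudes. Since $A=0.6$ is not asymptotically small, this agreement is only an illustration.

## V. Conclusions

We have analyzed a nonlinear chain driven at one site near the breather edge of its phonon band. The results are the following.

- For every in-band value of $\delta/A^2$, the long-time power exceeds that of the harmonic chain, see Eq. (4). This includes the range $0\le\nu<6$, where no single-frequency steady state exists and the enhancement had been seen only in simulations.
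- The power is of exact order $A^2\sqrt{\delta+|\alpha|A^2}$. At the edge it is of order $A^3$. It keeps this order outside the band for all $\nu>-1$, which is the supratransmission threshold of the envelope equation.
- DBs of amplitude comparable to $A$ are created at a positive rate, and they hold asymptotically all of the absorbed energy.

The lattice statements take the limit $A\to0$ first and the long-time limit second, with a smoothly switched source. The constants in Eq. (4) are not optimal, and we have not shown that $M/\tau$ converges. DBs are counted spectrally, so they may overlap in space. The exact power for $-1<\nu<6$ and the quasi-periodicity of the emission observed in Ref. [1] are not determined here.

## References

[1] D. Saadatmand, D. Xiong, V. A. Kuzkin, A. M. Krivtsov, A. V. Savin, and S. V. Dmitriev, Phys. Rev. E **97**, 022217 (2018); arXiv:1711.03485.

[2] F. Geniet and J. Leon, Phys. Rev. Lett. **89**, 134102 (2002).

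[3] R. Khomeriki, S. Lepri, and S. Ruffo, Phys. Rev. E **70**, 066626 (2004).

[4] A. Prem, V. B. Bulchandani, and S. L. Sondhi, arXiv:2209.03977.

[5] A. Boutet de Monvel, A. Its, and V. Kotlyarov, Commun. Math. Phys. **290**, 479 (2009).

[6] A. Boutet de Monvel, V. Kotlyarov, and D. Shepelsky, Int. Math. Res. Not. **2009**, 547 (2009).

[7] A. Boutet de Monvel, V. Kotlyarov, D. Shepelsky, and C. Zheng, Nonlinearity **23**, 2483 (2010).

[8] D. C. Antonopoulou and S. Kamvissis, Nonlinearity **28**, 3073 (2015); arXiv:1607.06286.

[9] D. C. Antonopoulou and S. Kamvissis, arXiv:2603.09224.

[10] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[11] J. Lenells and A. S. Fokas, Proc. R. Soc. A **471**, 20140925 (2015); arXiv:1412.0304.

[12] W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).

[13] H. Koch and D. Tataru, Duke Math. J. **167**, 3207 (2018).

[14] R. Carroll and Q. Bu, Appl. Anal. **41**, 33 (1991).

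[15] P. Kirrmann, G. Schneider, and A. Mielke, Proc. R. Soc. Edinburgh A **122**, 85 (1992).

[16] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, Berlin, 1987).

[17] L. Hörmander, *Notions of Convexity* (Birkhäuser, Boston, 1994), Chap. III.
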